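\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cU{{\mathcal U}}
\def\cG{{\mathcal G}}
\def\mult{\operatorname{mult}}
\def\pmod #1{\ ({\mathrm{mod}}\ #1)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title[A sharp local-global theorem]{A sharp local-global theorem for $p$-adic supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan, Tauraso and Wang proved that a sufficiently regular function which is zero modulo $p^r$ on $r$ admissible hyperplanes of $\Z_p^n$ is zero modulo $p^r$ everywhere, provided that $p>\binom{r+1}2$. They conjectured that $p>r$ is enough. We prove this conjecture and find the optimal statement for every prime. If $r-1=k(p-1)+l$ with $0\le l\le p-2$, then $(l+1)p^k$ admissible hyperplanes suffice, and no smaller number does when $n(p-1)\ge r-1$. In each fixed dimension $n$, we determine the optimal number for all but at most $n(p-1)+1$ exponents $r$.
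\end{abstract}
\maketitle

\section{Introduction}

Write $(a)_k=a(a+1)\cdots(a+k-1)$. The truncated hypergeometric series
$$
{}_{m+1}F_m\bigg[\begin{matrix}a_0&a_1&\cdots&a_m\\ &b_1&\cdots&b_m\end{matrix}\bigg|\,z\bigg]_{p-1}:=\sum_{k=0}^{p-1}\frac{(a_0)_k\cdots(a_m)_k}{(b_1)_k\cdots(b_m)_k}\cdot\frac{z^k}{k!}
$$
often satisfy congruences modulo unexpectedly high powers of the prime $p$. For example, Z.-H. Sun \cite{Sun}, extending work of Mortenson \cite{Mo}, showed that
$$
{}_{2}F_1\bigg[\begin{matrix}a&1-a\\ &1\end{matrix}\bigg|\,1\bigg]_{p-1}\equiv(-1)^{\langle-a\rangle_p}\pmod{p^2}
$$
for odd $p$ and $a\in\Z_p^\times$, where $\langle x\rangle_p$ is the least nonnegative residue of $x$. Long and Ramakrishna \cite{LR}, and Mao and Pan \cite{MP}, obtained many such supercongruences by perturbing the parameters of classical summation formulas. Pan, Tauraso and Wang \cite{PTW} then gave a general criterion, which reduces a congruence in several parameters to its restrictions to a few hyperplanes.

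Let us recall their notions. We use the usual multi-index notation $|\alpha|$, $\alpha!$, $s^\alpha$, and we write $\nu_p$ for the $p$-adic order. A function $\Psi:(p\Z_p)^n\to\Z_p$ has a {\it strong Taylor expansion} of order $d$ at the origin if there are $A_\alpha\in\Z_p$ such that
\begin{equation}\label{taylor}
\Psi(ps)\equiv\sum_{|\alpha|\le d}\frac{A_\alpha}{\alpha!}\,(ps)^\alpha\pmod{p^{d+1}}\qquad\text{for all }s\in\Z_p^n.
\end{equation}
In \cite{PTW} this definition is made for $d<p$, and in that range an expansion of order $d$ gives one of order $d-1$. We use \eqref{taylor} for every $d\ge0$. A power series over $\Z_p$ has such expansions of all orders.

A {\it hyperplane} of $\Z_p^n$ is the zero set $\cU_L$ of a function $L=a_1s_1+\cdots+a_ns_n+b$ over $\Z_p$ in which some $a_i$ is a unit. Its reduction modulo $p$ is an affine hyperplane of $\F_p^n$. A family of hyperplanes is {\it admissible} if their reductions are distinct.

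Theorem 1.1 of \cite{PTW} concerns a function $\Psi$ with a strong Taylor expansion of order $r$. It states that if $p>\binom{r+1}2$ and $\Psi(ps)\equiv0\pmod{p^r}$ on $r$ admissible hyperplanes, then the same congruence holds on $\Z_p^n$. Its authors conjectured that the condition on $p$ can be replaced by $p>r$. We know of no earlier proof of this conjecture.

We shall remove the condition on $p$ altogether. For $r\ge1$, put
\begin{equation}\label{Ndef}
N_p(r):=(l+1)p^k,\qquad\text{where }r-1=k(p-1)+l,\quad 0\le l\le p-2.
\end{equation}
Thus $N_p(r)$ is the $r$-th term of the sequence
$$
1,\ 2,\ \ldots,\ p-1,\ p,\ 2p,\ \ldots,\ (p-1)p,\ p^2,\ 2p^2,\ \ldots.
$$
Our main result is as follows.

\begin{theorem}\label{main}
Let $p$ be any prime and let $n,r\ge1$.

\smallskip\noindent{\rm(i)} Suppose that $\Psi$ has a strong Taylor expansion of order $r-1$ at the origin, and that
\begin{equation}\label{cong}
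\Psi(ps)\equiv0\pmod{p^r}
\end{equation}
on each member of an admissible family of $N_p(r)$ hyperplanes of $\Z_p^n$. Then \eqref{cong} holds for every $s\in\Z_p^n$.

\smallskip\noindent{\rm(ii)} If $n(p-1)\ge r-1$, then {\rm(i)} is false with $N_p(r)-1$ hyperplanes, even for polynomials $\Psi$ with integer coefficients.
\end{theorem}

Since $N_p(r)=r$ for $r\le p$, the conjecture is true. Since $N_p(r)>r$ for $r>p$, the statement with $r$ hyperplanes holds in all dimensions exactly when $p\ge r$. For instance, let $p=3$ and $\Psi=(x_1-3)(x_1-6)(x_2-3)$. Then $\Psi(3s)$ is zero modulo $3^4$ on the five lines $s_1=1$, $s_1=2$ and $s_2+as_1=1$ $(a=0,1,2)$, but not at the origin.

Theorem \ref{main} gives the best bound that does not depend on $n$. One may also fix the dimension. Let $N_p(r,n)$ be the least $m$ such that Theorem \ref{main}(i) holds for all admissible families of at least $m$ hyperplanes of $\Z_p^n$. With $k,l$ as in \eqref{Ndef}, put
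$$
\theta_k:=\frac{p^k-1}{p-1},\qquad D_p(r):=(l+1)p^k+\theta_k,\qquad D_p(0):=0.
$$
There are $p\theta_n$ hyperplanes in $\F_p^n$. So $N_p(r,n)=p\theta_n+1$ means that even an admissible family of the largest possible size may fail.

\begin{theorem}\label{fixed}
Let $p$ be any prime and let $n,r\ge1$.

\smallskip\noindent{\rm(i)} If $r\le n(p-1)+1$, then $N_p(r,n)=N_p(r)$.

\smallskip\noindent{\rm(ii)} If $n(p-1)<r\le(n-1)p(p-1)$, then
$$
N_p(r,n)=p^n+D_p\bigg(\bigg\lfloor\frac{r-1-n(p-1)}p\bigg\rfloor\bigg).
$$
{\rm(iii)} If $r>(n-1)(p^2-1)+p$, then $N_p(r,n)=p\theta_n+1$.
\end{theorem}

For $n\ge2$ this leaves at most $n(p-1)+1$ exponents $r$, for which we have not determined $N_p(r,n)$. For those exponents it lies between $p^n$ and $p\theta_n+1<2p^n$.

Let us describe the proof of Theorem \ref{main}. When $r\le p$, it is enough to count the linear factors of a polynomial over $\F_p$. When $r>p$, a polynomial may vanish on a hyperplane of $\F_p^n$ without being divisible by its equation. We then show that a nonzero function of degree $d$ on $\F_p^n$ vanishes on at most $N_p(d+1)-1$ hyperplanes, and we lift this bound to $\Z_p^n$ by Lucas' theorem.

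Related bounds over finite fields are known. Haramaty, Shpilka and Sudan \cite{HSS} determined, up to a constant factor, the largest number of hyperplanes on which the degree of a function can drop; see also \cite{CFS} for $p=2$. Haramaty, Ron-Zewi and Sudan \cite{HRS} bounded the number of zero hyperplanes by a second moment argument, which we use in Section 5. Zhang \cite{Zh} recently bounded the number of linear zero hyperplanes of certain scalar-invariant functions. As in our Lemma \ref{pencil}, a step of that proof counts the linear factors of a coefficient of small degree. The use of binomial coefficients as polynomials modulo $p$ is developed by \L aba and Trainor \cite{LT}. What we need here is the exact bound, and we have not found it in the literature.

Section 2 treats the case of $r$ hyperplanes and contains a short proof of the conjecture. Section 3 deals with finite fields. Theorems \ref{main} and \ref{fixed} are proved in Sections 4 and 5. In Section 6 we apply the criterion to functions built from the $p$-adic Gamma function.

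\section{The case of $r$ hyperplanes}

For power series, $r$ hyperplanes are enough for every prime if the congruence on them is known to a slightly higher precision. We write $\Delta_i$ for the forward difference in the $i$-th variable, and $\Delta^\alpha=\Delta_1^{\alpha_1}\Delta_2^{\alpha_2}\cdots$.

\begin{theorem}\label{precision}
Let $p$ be any prime and let $\Psi\in\Z_p[[x_1,\ldots,x_n]]$. Suppose that
\begin{equation}\label{extra}
\Psi(ps)\equiv0\pmod{p^{\,r+\nu_p((r-1)!)}}
\end{equation}
on an admissible family $\cU_{L_1},\ldots,\cU_{L_r}$. Then every coefficient of the series $\Psi(ps)$ in the variables $s$ is divisible by $p^r$.
\end{theorem}

\begin{proof}
After dropping terms of large degree, we may assume that $\Psi$ is a polynomial. If the conclusion fails, then $\Psi(ps)=p^bG(s)$, where $b\le r-1$ and $G\in\Z_p[s]$ has nonzero reduction $\bar G$. The coefficient of $s^\alpha$ in $\Psi(ps)$ is divisible by $p^{|\alpha|}$, so $\deg\bar G\le b<r$. The reductions of $L_1,\ldots,L_r$ are pairwise non-proportional, and hence one of them does not divide $\bar G$. After an affine change of coordinates over $\Z_p$, we may assume that the corresponding $L_i$ is $s_n$.

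Now $G_1:=G(s_1,\ldots,s_{n-1},0)$ has a nonzero reduction of degree at most $b$. Let $s^\alpha$ be a monomial of largest degree in that reduction. The value of $\Delta^\alpha s^\gamma$ at the origin is a multiple of $\alpha!$. It equals $\alpha!$ if $\gamma=\alpha$, and it is zero unless $\gamma_j\ge\alpha_j$ for all $j$. Therefore
$$
\nu_p\big(\Delta^\alpha G_1(0)\big)=\nu_p(\alpha!)\le\nu_p((r-1)!).
$$
As $\Delta^\alpha G_1(0)$ is an integral combination of values of $G_1$, one of these values has order at most $\nu_p((r-1)!)$. This contradicts \eqref{extra}.
\end{proof}

If $r\le p$, then $\nu_p((r-1)!)=0$, and an expansion \eqref{taylor} of order $r-1$ is a polynomial over $\Z_p$. So Theorem \ref{precision} already proves the conjecture. It also extends the statement on Taylor coefficients in \cite[Lemma 10.1]{PTW} to $p\ge r$.

\begin{Rem}
For $r\le p^2$, the exponent in \eqref{extra} cannot be lowered, even if one only asks for \eqref{cong} on $\Z_p^n$. Write $r-1=hp+j$ with $0\le j<p$, so that $h=\nu_p((r-1)!)$. Take $n\ge h+2$ and $\Psi(ps)=p^{r-1}G(s)$, where
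$$
G=\prod_{i=1}^h\bigg((s_i+s_n)\prod_{c=1}^{p-1}(s_i+c)\bigg)\cdot\prod_{c=1}^j(s_{h+1}+c).
$$
Then $G$ is zero on the $r-1$ hyperplanes given by its factors, and it is divisible by $p^h$ on $s_n=0$. These $r$ hyperplanes are admissible, but $G(0,\ldots,0,1)$ is a unit.
\end{Rem}

\section{The finite field case}

With $k$ as in \eqref{Ndef}, we have $N_p(r+1)=N_p(r)+p^k$. Hence
\begin{equation}\label{elementary}
N_p(r)\le D_p(r)<N_p(r+1)\le2N_p(r)\qquad(r\ge1).
\end{equation}
In particular, $N_p$ and $D_p$ are strictly increasing.

Each function $\F_p^n\to\F_p$ is given by a unique {\it reduced} polynomial, that is, one of degree at most $p-1$ in each variable. The degree of the function is the total degree of this polynomial. Let $\Lambda_n$ be the set of nonzero linear forms on $\F_p^n$, taken up to scalars. The {\it direction} of the hyperplane $\lambda=c$ is $\lambda\in\Lambda_n$.

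\begin{theorem}\label{finite}
A nonzero function $\F_p^n\to\F_p$ of degree at most $d$ vanishes on at most $N_p(d+1)-1$ hyperplanes. These hyperplanes have at most $D_p(d)$ different directions.
\end{theorem}

We work in the graded ring
$$
R_n:=\F_p[X_1,\ldots,X_n]/(X_1^p,\ldots,X_n^p),
$$
which agrees with the polynomial ring in degrees at most $p-1$. Every linear form $\lambda$ satisfies $\lambda^p=0$ in $R_n$, so linear changes of coordinates are automorphisms of $R_n$. For a nonzero homogeneous $F\in R_n$ and $\lambda\in\Lambda_n$, put
$$
m_\lambda(F):=\max\{m:\,F\in\lambda^mR_n\}.
$$
In coordinates with $\lambda=X_1$, this is the least exponent of $X_1$ in a monomial of $F$. Note that the forms $\mu+aX_n$, with $\mu$ running through representatives of $\Lambda_{n-1}$ and $a\in\F_p$, represent each element of $\Lambda_n\setminus\{X_n\}$ once.

\begin{lemma}\label{pencil}
Let $n\ge2$ and let $F\in R_n$ be nonzero and homogeneous. Put $m=m_{X_n}(F)$, and let $F'\in R_{n-1}$ be the coefficient of $X_n^m$ in $F$. If $\mu\in\Lambda_{n-1}$ satisfies $m+m_\mu(F')\le p-1$, then
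$$
\sum_{a\in\F_p}m_{\mu+aX_n}(F)\le m_\mu(F').
$$
\end{lemma}

\begin{proof}
By changing the first $n-1$ coordinates, we may assume that $\mu=X_{n-1}$. Write $F=\sum_w wF_w(X_{n-1},X_n)$, where $w$ runs through the reduced monomials in $X_1,\ldots,X_{n-2}$. If a power of a linear form in $X_{n-1},X_n$ divides $F$, then it divides every $F_w$.

Put $m'=m_\mu(F')$. Some monomial $wX_{n-1}^{m'}X_n^m$ occurs in $F$. For this $w$, the form $F_w$ is nonzero of degree $m+m'\le p-1$. In this degree, divisibility is the same as in the polynomial ring. Unique factorization now gives $m+\sum_am_{\mu+aX_n}(F)\le m+m'$.
\end{proof}

For a nonzero polynomial $g$, let $\mult_a(g)$ be the least degree of a monomial in $g(a+y)$. We shall use the Schwartz--Zippel lemma with multiplicities, due to Dvir, Kopparty, Saraf and Sudan \cite{DKSS}: if $g\in\F_p[y_1,\ldots,y_n]$ is nonzero of degree $u$, then
\begin{equation}\label{SZ}
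\sum_{a\in\F_p^n}\mult_a(g)\le up^{n-1}.
\end{equation}

\begin{lemma}\label{total}
If $F\in R_n$ is nonzero and homogeneous of degree $d$, then
$$
\sum_{\lambda\in\Lambda_n}m_\lambda(F)\le N_p(d+1)-1.
$$
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ both sides equal $d$. Let $n\ge2$. If some $m_\lambda(F)$ is zero, we may take $\lambda=X_n$. Then Lemma \ref{pencil} applies to every $\mu$, and $F'$ has degree $d$. So the claim follows from the induction hypothesis.

Assume now that every $m_\lambda(F)$ is positive. Put $u=n(p-1)-d$ and $\omega=(X_1\cdots X_n)^{p-1}$, and write
$$
F=\sum_{|\beta|=u}c_\beta\prod_{i=1}^nX_i^{p-1-\beta_i},\qquad 0\le\beta_i\le p-1.
$$
Then $X^\beta F=c_\beta\omega$. For $a\in\F_p^n$ let $\lambda_a=a_1X_1+\cdots+a_nX_n$. Our assumption gives
$$
0=\lambda_a^{p-1}F=\sum_{|\gamma|=p-1}\frac{(p-1)!}{\gamma!}\,a^\gamma X^\gamma F\qquad\text{for all }a\in\F_p^n.
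$$
The functions $a\mapsto a^\gamma$ are linearly independent, so $X^\gamma F=0$ whenever $|\gamma|=p-1$. Since some $X^\beta F$ is nonzero, it follows that $u\le p-2$. Hence
$$
\lambda_a^uF=g(a)\,\omega,\qquad\text{where }g(a):=\sum_{|\beta|=u}\frac{u!}{\beta!}\,c_\beta a^\beta
$$
is a nonzero form of degree $u$.

We claim that
\begin{equation}\label{dual}
m_{\lambda_a}(F)=p-1-u+\mult_a(g)\qquad(a\ne0).
\end{equation}
A linear change of coordinates multiplies $\omega$ by a nonzero scalar. So it changes $g$ only by a scalar and by the dual linear substitution, and we may assume that $a=(1,0,\ldots,0)$. If $j=\max\{\beta_1:\,c_\beta\ne0\}$, then $m_{X_1}(F)=p-1-j$ and $\mult_a(g)=u-j$. This proves \eqref{dual}.

Since $\mult_0(g)=u$, we obtain from \eqref{SZ} and \eqref{dual} that
\begin{align*}
(p-1)\sum_{\lambda\in\Lambda_n}m_\lambda(F)&\le(p^n-1)(p-1-u)+u(p^{n-1}-1)\\
&=(p-1)\big((p-u)p^{n-1}-1\big).
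\end{align*}
Finally, $d=(n-1)(p-1)+(p-1-u)$, so $N_p(d+1)=(p-u)p^{n-1}$.
\end{proof}

\begin{lemma}\label{directions}
If $F\in R_n$ is nonzero and homogeneous of degree $d$, then $m_\lambda(F)>0$ for at most $D_p(d)$ elements $\lambda\in\Lambda_n$.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$ and $n\ge2$. If no $m_\lambda(F)$ equals $1$, then by Lemma \ref{total} and \eqref{elementary} the number in question is less than $N_p(d+1)/2\le D_p(d)$.

Otherwise we may assume that $m_{X_n}(F)=1$. Then the form $F'$ of Lemma \ref{pencil} has degree $d-1=k(p-1)+l$, with $0\le l\le p-2$. Fix $\mu\in\Lambda_{n-1}$ and count those $a\in\F_p$ for which $m_{\mu+aX_n}(F)>0$. If $m_\mu(F')\le p-2$, there are at most $m_\mu(F')$ of them, by Lemma \ref{pencil}. If $m_\mu(F')=p-1$, there are at most $p=m_\mu(F')+1$.

Suppose that $j$ independent forms $\mu$ satisfy $m_\mu(F')=p-1$. Taking them as coordinates, we see that $j(p-1)\le d-1$, so $j\le k$. Thus the second case occurs for at most $\theta_k$ elements $\mu$. By Lemma \ref{total} for $F'$, the total number of $\lambda$, including $X_n$, is at most $1+(N_p(d)-1)+\theta_k=D_p(d)$.
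\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that the function $f$ has degree exactly $d$. Let $F\in R_n$ be the part of degree $d$ of its reduced polynomial. Replacing $X_i^p$ by $X_i$ lowers degrees, so the passage from $f$ to $F$ commutes with linear changes of coordinates.

Suppose that $f$ vanishes on $j$ hyperplanes of direction $\lambda$, and take $\lambda=X_1$. View the reduced polynomial as a polynomial in $X_2,\ldots,X_n$. Each of its coefficients is a polynomial in $X_1$ with at least $j$ roots, so it is zero or has degree at least $j$. Hence $m_\lambda(F)\ge j$. Now apply Lemmas \ref{total} and \ref{directions}.
\end{proof}

\section{The $p$-adic case and the proof of Theorem \ref{main}}

Call $P\in\Q_p[s_1,\ldots,s_n]$ {\it integer-valued} if it maps $\Z_p^n$ into $\Z_p$. By Newton's formula, these polynomials are the $\Z_p$-linear combinations of the products $\binom s\alpha:=\prod_i\binom{s_i}{\alpha_i}$. We say that $f:\Z_p^n\to\F_p$ has {\it degree at most} $d$ if it is the reduction of an integer-valued polynomial of degree at most $d$. This property is preserved by affine substitutions over $\Z_p$. Such an $f$ has a unique expansion
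\begin{equation}\label{newton}
f(s)=\sum_{|\alpha|\le d}c_\alpha\binom s\alpha,\qquad c_\alpha=\Delta^\alpha f(0)\in\F_p.
\end{equation}

Identify $\F_p^n$ with $\{0,\ldots,p-1\}^n$. For $c,\gamma$ in this set and $t\in\Z_p^n$, Lucas' theorem and continuity give $\binom{c+pt}{\gamma+p\beta}\equiv\binom c\gamma\binom t\beta\pmod p$. Hence
$$
f_c(t):=f(c+pt)=\sum_\beta g_\beta(c)\binom t\beta,
$$
where $g_\beta:\F_p^n\to\F_p$ has degree at most $d-p|\beta|$. For $f\ne0$, choose $\beta$ with $g_\beta\ne0$ and $|\beta|$ maximal, and put
\begin{equation}\label{egS}
e:=|\beta|,\qquad g:=g_\beta,\qquad S:=\{c\in\F_p^n:\,g(c)\ne0\}.
\end{equation}
Then $0\le\deg g\le d-pe$. For $c\in S$, the function $f_c$ is nonzero and has degree at most $e$.

Suppose that $f$ vanishes on $\cU_L$ and that the reduction of $\cU_L$ contains $c$. Then $f_c$ vanishes on $\cU_{L^c}$, where
\begin{equation}\label{Lc}
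L^c(t):=L(c+pt)/p
\end{equation}
has coefficients in $\Z_p$ and the same linear part as $L$.

\begin{theorem}\label{padic}
Suppose that a nonzero function $f:\Z_p^n\to\F_p$ of degree at most $d$ vanishes on an admissible family of $m$ hyperplanes. Then $m\le N_p(d+1)-1$. If the reductions of the hyperplanes have distinct directions, then $m\le D_p(d)$.
\end{theorem}

\begin{proof}
Let $H_1,\ldots,H_m\subseteq\F_p^n$ be the reductions, and use the notation \eqref{egS}. If $e=0$, then $f(c+pt)=g(c)$, and Theorem \ref{finite} applies to $g$. So assume that $e\ge1$.

Choose $c\in S$ lying on as many of the $H_i$ as possible, and let $I=\{i:\,c\in H_i\}$. Let $\rho$ be the rank of the directions of the $H_i$ with $i\in I$. We claim that $\rho\le e$. By \eqref{Lc}, the function $f_c$ vanishes on $\rho$ hyperplanes whose linear parts are independent modulo $p$. An affine change of coordinates over $\Z_p$ turns them into $t_1=0,\ldots,t_\rho=0$. Every index $\alpha$ occurring in the expansion \eqref{newton} of $f_c$ then has $\alpha_1,\ldots,\alpha_\rho\ge1$. As $f_c$ is nonzero of degree at most $e$, the claim follows.

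The $H_i$ with $i\in I$ are distinct and pass through $c$, so their directions are distinct. Hence $|I|\le\theta_\rho\le\theta_e$.

Let $W=\bigcap_{i\in I}H_i$, with $W=\F_p^n$ if $I$ is empty. Its indicator function $1_W$ has degree $\rho(p-1)$. So $g\cdot1_W$ is nonzero at $c$ and has degree at most
$$
d-pe+e(p-1)\le d-1.
$$
This function vanishes on each $H_j$ with $j\notin I$, since a point of $S\cap W\cap H_j$ would lie on more of the hyperplanes than $c$ does. By Theorem \ref{finite}, we have $m-|I|\le N_p(d)-1$.

Write $d-1=k(p-1)+l$ with $0\le l\le p-2$. Since $d-1\ge pe-1\ge e(p-1)$, we have $k\ge e$. Therefore
$$
m\le N_p(d)-1+\theta_k<D_p(d)\le N_p(d+1)-1,
$$
which proves both assertions.
\end{proof}

\begin{corollary}\label{general}
Let $\Phi:\Z_p^n\to\Z_p$ be congruent modulo $p^r$ to an integer-valued polynomial of degree at most $d$. If $\Phi\equiv0\pmod{p^r}$ on an admissible family of $N_p(d+1)$ hyperplanes, then $\Phi\equiv0\pmod{p^r}$ on $\Z_p^n$.
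\end{corollary}

\begin{proof}
Let $P=\sum_{|\alpha|\le d}c_\alpha\binom s\alpha$ be the polynomial, and put $b=\min_\alpha\nu_p(c_\alpha)$. If $b<r$, then the reduction of $P/p^b$ is a nonzero function of degree at most $d$ which vanishes on all the hyperplanes. This contradicts Theorem \ref{padic}. So $b\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Corollary \ref{general} with $\Phi(s)=\Psi(ps)$ and $d=r-1$.

For (ii), take $k,l$ as in \eqref{Ndef}. Then $n\ge k$, and $n\ge k+1$ if $l>0$. Let
$$
\Psi(x)=\prod_{i=1}^k\prod_{c=1}^{p-1}(x_i-cp)\cdot\prod_{c=1}^l(x_{k+1}-cp).
$$
Then $\Psi(ps)/p^{r-1}\in\Z_p$. It is a unit exactly when $s_1,\ldots,s_k\equiv0$ and $s_{k+1}\not\equiv1,\ldots,l$ modulo $p$. So \eqref{cong} fails at $s=0$, but it holds on the hyperplanes
\begin{align*}
a_1s_1+\cdots+a_ks_k&=1&&(a\ne0),\\
a_1s_1+\cdots+a_ks_k+s_{k+1}&=c&&(1\le c\le l),
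\end{align*}
where $a\in\{0,\ldots,p-1\}^k$. These form an admissible family of size $p^k-1+lp^k=N_p(r)-1$.
\end{proof}

\section{The case of a fixed dimension and the proof of Theorem \ref{fixed}}

\begin{lemma}\label{translate}
The number $N_p(r,n)-1$ is the largest size of an admissible family on which some nonzero function $f:\Z_p^n\to\F_p$ of degree at most $r-1$ vanishes.
\end{lemma}

\begin{proof}
If the local-global statement fails for a family, the proof of Corollary \ref{general} gives such an $f$. Conversely, lift $f$ to an integer-valued polynomial $P$ of degree at most $r-1$, and define $\Psi(ps)=p^{r-1}P(s)$. Then \eqref{cong} holds exactly where $f$ vanishes. We have
$$
\sum_{k\ge0}p^k\binom tkz^k=\sum_{j\ge0}\frac{t^j}{j!}\big(\log(1+pz)\big)^j,\qquad\log(1+pz)\in p\Z_p[[z]].
$$
So the coefficient of $t^j$ in $p^k\binom tk$ lies in $(p^j/j!)\Z_p$. Hence $\Psi$ has a strong Taylor expansion of order $r-1$.
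\end{proof}

In particular, $N_p(r,n)$ is nondecreasing in $r$. We also need the minimum distance of the generalized Reed--Muller codes \cite{KLP}, in the following form: a nonzero function on $\F_p^n$ of degree at most $n(p-1)-u$, where $u\ge0$, is nonzero at $N_p(u+1)$ points or more.

\begin{proof}[Proof of Theorem \ref{fixed}]
Part (i) follows from Theorem \ref{main}. For (iii), consider the reduction of
$$
\binom{s_1}p\prod_{i=2}^n\binom{s_i-1}{p^2-1},
$$
which has degree at most $(n-1)(p^2-1)+p$. By Lucas' theorem, it is nonzero exactly when $s_2,\ldots,s_n\equiv0$ and $s_1\not\equiv0,\ldots,p-1$ modulo $p^2$. Every hyperplane of $\F_p^n$ lifts to one of the form $s_1+a_2s_2+\cdots+a_ns_n=b$ with $0\le b\le p-1$, or $a_2s_2+\cdots+a_ns_n=b$ with $1\le b\le p$. The function vanishes on all these lifts, and Lemma \ref{translate} gives (iii).

We turn to (ii). Put $d=r-1$ and $e_0=\lfloor(d-n(p-1))/p\rfloor$.

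\medskip\noindent{\it The lower bound.}
If $e_0=0$, let $h=1$. Otherwise write $e_0-1=k(p-1)+l$ with $0\le l\le p-2$. Then $k\le n-2$, and we let
$$
h(t)=\prod_{i=1}^k(1-t_i^{p-1})\prod_{j=0}^l(t_{k+1}+jt_{k+2}).
$$
This is a nonzero function of degree at most $e_0$ on $\F_p^n$. It vanishes on the hyperplanes
\begin{align*}
\lambda(t_1,\ldots,t_k)&=1&&(\lambda\ne0),\\
\lambda(t_1,\ldots,t_k)+t_{k+1}+jt_{k+2}&=0&&(0\le j\le l),
\end{align*}
where $\lambda$ is a linear form. These have $\theta_k+(l+1)p^k=D_p(e_0)$ directions. Choose one hyperplane in each direction, lift its equation to $\tilde\lambda(t)=b$ over $\Z_p$, and take the hyperplane $\tilde\lambda(s)=pb$. Add one lift of each of the $p^n-1$ hyperplanes of $\F_p^n$ that miss the origin. The resulting family is admissible. The function
$$
f(s)=h\bigg(\binom{s_1}p,\ldots,\binom{s_n}p\bigg)\prod_{i=1}^n(1-s_i^{p-1})
$$
has degree at most $pe_0+n(p-1)\le d$. It is zero outside $p\Z_p^n$, and $f(pt)=h(t)$. So it is nonzero and vanishes on the whole family. Hence $N_p(r,n)\ge p^n+D_p(e_0)$.

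\medskip\noindent{\it The upper bound.}
Suppose that a nonzero $f$ of degree at most $d$ vanishes on an admissible family of size $m\ge p^n+D_p(e_0)$. Call a hyperplane of $\F_p^n$ {\it present} if it is the reduction of a member of the family, and {\it absent} otherwise. Take $e,g,S$ as in \eqref{egS}. By \eqref{Lc} and Theorem \ref{padic} for $f_c$, each $c\in S$ lies on at most $D_p(e)$ present hyperplanes. Only $p^n-1$ hyperplanes miss $c$, so $i:=e-e_0\ge1$. Moreover
$$
\deg g\le d-pe\le n(p-1)-p(i-1)-1.
$$
The minimum distance bound gives $|S|\ge2$ if $i=1$, $|S|\ge3$ if $i=2$, and $|S|\ge p^2$ if $i\ge3$.

Exactly $p^n-1-p^{n-1}$ hyperplanes miss two given points. Taking two points of $S$, we get $p^n\le m\le p^n-1-p^{n-1}+2D_p(e)$. Thus
\begin{equation}\label{large}
2D_p(e)>p^{n-1}.
\end{equation}
Now write $e-1=k(p-1)+l$ with $0\le l\le p-2$, and put $q=p^{n-2}$. Since $D_p(e)<p^{k+1}$, the inequality \eqref{large} forces $k\ge n-2$. On the other hand, $e\le d/p<(n-1)(p-1)$. Hence $k=n-2$ and $l\le p-3$. In particular $p$ is odd and $2\theta_k<q$, so \eqref{large} gives $2l+3>p$. It follows that $p\ge5$ and $2\le l\le p-3$.

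Let $Y$ be the number of absent hyperplanes. Then
\begin{equation}\label{Ybound}
Y=p\theta_n-m\le\theta_n-1-D_p(e_0).
\end{equation}
Each point of $S$ lies on at least
$$
y:=\theta_n-D_p(e)=(p-l)q\ge3q
$$
absent hyperplanes. Two distinct points lie on $\theta_{n-1}<\frac54q$ common hyperplanes.

Suppose that $i\le2$. Since $l\ge2$, we have $D_p(e_0)=D_p(e)-iq$, so \eqref{Ybound} gives $Y<y+iq$. But inclusion-exclusion for $i+1$ points of $S$ gives
$$
Y\ge(i+1)y-\binom{i+1}2\theta_{n-1}\ge y+i\Big(3-\frac{15}8\Big)q>y+iq,
$$
a contradiction.

Suppose that $i\ge3$, and let $y(c)$ be the number of absent hyperplanes through $c$. For a uniformly random $c\in\F_p^n$, the events of lying on two distinct hyperplanes are independent or disjoint, and each has probability $1/p$. Therefore
$$
\sum_{c\in\F_p^n}\Big(y(c)-\frac Yp\Big)^2\le p^{n-2}(p-1)Y<p^2q^2.
$$
By \eqref{Ybound}, we have $Y/p\le\theta_{n-1}<2q$. So each point of $S$ contributes more than $q^2$ to the sum. As $|S|\ge p^2$, this is again a contradiction.
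\end{proof}

\section{The expansions of rational functions and of the $p$-adic Gamma function}

The functions to which the criterion is applied in \cite{PTW} are built from rational functions and Morita's Gamma function $\Gamma_p$. A quotient $P/Q$ of polynomials over $\Z_p$ with $p\nmid Q(0)$ is a power series over $\Z_p$, so Theorem \ref{main} applies to it directly. The Taylor coefficients of $\Gamma_p$ have denominators, and for this reason we use Corollary \ref{general} instead.

\begin{theorem}\label{gamma}
Let $p$ be an odd prime. Let $\Psi(x)$ be a polynomial, with coefficients in $\Z_p[[x_1,\ldots,x_n]]$, in finitely many functions
$$
\Gamma_p(a_0+a_1x_1+\cdots+a_nx_n)^{\pm1}\qquad(a_i\in\Z_p).
$$
If \eqref{cong} holds on an admissible family of
$$
N_p\bigg(r+\bigg\lfloor\frac{r-1}{p-1}\bigg\rfloor\bigg)
$$
hyperplanes, then it holds on $\Z_p^n$. In particular, $r$ hyperplanes suffice for $p>r$.
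\end{theorem}

\begin{proof}
Let $\cG$ be the class of functions $\sum_{j\ge0}p^jP_j(s)$, where $P_j$ is integer-valued of degree at most $pj/(p-1)$. It is closed under sums, products and affine substitutions over $\Z_p$, and it contains $Q(ps)$ for every power series $Q$ over $\Z_p$. Modulo $p^r$, a member of $\cG$ is an integer-valued polynomial of degree at most $r-1+\lfloor(r-1)/(p-1)\rfloor$. By Corollary \ref{general}, it suffices to show that $\Psi(ps)\in\cG$.

We use the following facts from \cite[Chapter 7]{Ro}. The function $\Gamma_p$ is continuous, with values in $\Z_p^\times$. The quotient $\Gamma_p(x+1)/\Gamma_p(x)$ is $-x$ if $p\nmid x$, and it is $-1$ otherwise. Also $\Gamma_p(x)\Gamma_p(1-x)=\pm1$, with a sign depending only on $x$ modulo $p$. By the last fact, we only have to show that $h(t):=\Gamma_p(a+pt)$ lies in $\cG$ for each $a\in\Z_p$.

We have
$$
h(t+1)=-h(t)\prod_{\substack{0\le j<p\\ p\nmid a+j}}(a+j+pt).
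$$
The monic polynomial $\prod(x+a+j)$ is congruent to $x^{p-1}-1$ modulo $p$. Hence $\Delta h=hP$, where $P(t)=pQ(pt)-(pt)^{p-1}$ for some $Q\in\Z_p[x]$ of degree at most $p-2$. Thus $\Delta^jP=0$ for $j\ge p$, and
$$
\nu_p\big(\Delta^jP(t)\big)\ge\min\{j+1,p-1\}\ge\frac{(j+1)(p-1)}p\qquad(0\le j\le p-1).
$$
The Leibniz rule
$$
\Delta^kh(t)=\sum_{j=0}^{k-1}\binom{k-1}j\,\Delta^jP(t)\,\Delta^{k-1-j}h(t+j)
$$
now shows by induction that $\nu_p(\Delta^kh(t))\ge k(p-1)/p$ for all $k$ and $t$. By Mahler's theorem \cite[Chapter 4]{Ro}, we have $h(t)=\sum_k\Delta^kh(0)\binom tk$. Grouping the terms according to the order of $\Delta^kh(0)$, we see that $h\in\cG$.
\end{proof}

For example, the Dougall type congruences modulo $p^5$ in \cite[Section 8]{PTW} use the criterion with five hyperplanes. The condition $p>\binom{r+1}2$ allows this step only for $p\ge17$, while Theorem \ref{gamma} allows it for all $p\ge7$.

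\begin{thebibliography}{99}

\bibitem{CFS} C. Carlet, S. Feukoua and A. S\u al\u agean, {\it The stability of the algebraic degree of Boolean functions when restricted to affine spaces}, arXiv:2409.20211.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, {\it Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. {\bf 42} (2013), 2305--2328.

\bibitem{HRS} E. Haramaty, N. Ron-Zewi and M. Sudan, {\it Absolutely sound testing of lifted codes}, ECCC Report TR13-030 (2013).

\bibitem{HSS} E. Haramaty, A. Shpilka and M. Sudan, {\it Optimal testing of multivariate polynomials over small prime fields}, SIAM J. Comput. {\bf 42} (2013), 536--562.

\bibitem{KLP} T. Kasami, S. Lin and W. W. Peterson, {\it New generalizations of the Reed--Muller codes, I: Primitive codes}, IEEE Trans. Inform. Theory {\bf 14} (1968), 189--199.

\bibitem{LT} I. \L aba and C. Trainor, {\it Generalized polynomials and hyperplane functions in $(\Z/p^k\Z)^n$}, arXiv:2403.05719.

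\bibitem{LR} L. Long and R. Ramakrishna, {\it Some supercongruences occurring in truncated hypergeometric series}, Adv. Math. {\bf 290} (2016), 773--808.

\bibitem{MP} G.-S. Mao and H. Pan, {\it $p$-adic analogues of hypergeometric identities}, preprint, 2017.

\bibitem{Mo} E. Mortenson, {\it Supercongruences between truncated ${}_2F_1$ hypergeometric functions and their Gaussian analogs}, Trans. Amer. Math. Soc. {\bf 355} (2003), 987--1007.

\bibitem{PTW} H. Pan, R. Tauraso and C. Wang, {\it A local-global theorem for $p$-adic supercongruences}, J. Reine Angew. Math. {\bf 790} (2022), 53--83. Numbering follows arXiv:1909.08183.

\bibitem{Ro} A. M. Robert, {\it A Course in $p$-adic Analysis}, Graduate Texts in Mathematics 198, Springer, New York, 2000.

\bibitem{Sun} Z.-H. Sun, {\it Generalized Legendre polynomials and related supercongruences}, J. Number Theory {\bf 143} (2014), 293--319.

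\bibitem{Zh} G. Zhang, {\it A hyperplane bound and Ward's divisibility conjecture}, arXiv:2610.26200.

\end{thebibliography}
\end{document}
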